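\documentclass{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\exmsymbol}{\hfill$\circ$}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fd}{\mathfrak{d}}

\journal{arXiv}

\title{Generators of Positivity Preservers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Dio and Schm\"udgen described by L\'evy triplets all degree preserving linear maps $A$ on $\rset[x_1,\dots,x_n]$ with $e^{tA}\pos(\rset^n)\subseteq\pos(\rset^n)$ for all $t\geq 0$.
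We give a short proof of this result (Theorem~\ref{thm:main}).
Beyond calculus and basic integration theory it needs only the Hahn--Banach theorem and the Riesz representation theorem.
It uses neither the constant coefficient case nor the L\'evy--Khinchin formula.
The same argument gives a criterion for generators on every closed $K\subseteq\rset^n$ (Proposition~\ref{prop:min}) and an explicit description for $K=[0,\infty)$ (Corollary~\ref{cor:half}).
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\nset$ and write $\rset[x]:=\rset[x_1,\dots,x_n]$.
Each non-empty closed set $K\subseteq\rset^n$ defines the cone
\[\pos(K):=\{f\in\rset[x] \,|\, f\geq 0\ \text{on}\ K\}.\]
The linear maps $T:\rset[x]\to\rset[x]$ which send this cone into itself are the \emph{$K$-positivity preservers}.
Since every linear map on $\rset[x]$ has a unique expansion
\begin{equation}\label{eq:T}
T=\sum_{\alpha\in\nset_0^n} q_\alpha\cdot\partial^\alpha \qquad\text{with}\qquad q_\alpha\in\rset[x],
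\end{equation}
see \cite[Lem.\ 2.3]{netzer10}, one wants to read off two properties from the coefficients:
\begin{enumerate}[I)]
\item that a map $T$ preserves $\pos(K)$, and
\item that a map $A$ generates a semi-group $(e^{tA})_{t\geq 0}$ which preserves $\pos(K)$.
\end{enumerate}

Borcea \cite{borcea11} settled (I) for $K=\rset^n$, and di Dio \cite{didio24} settled (II) for $K=\rset^n$ and constant coefficients.
Di Dio and Schm\"udgen then solved (I) for all closed $K$ \cite[Thm.\ 4.5]{dDS} and (II) for $K=\rset^n$ and all degree preserving $A$ \cite[Thm.\ 5.12]{dDS}.
The first of their two theorems is a quick consequence of Haviland's theorem \cite{havila36}.
The second one is the subject of this note.

Its proof in \cite{dDS} is set in a regular Fr\'echet Lie group of operators.
Two product limits and the closedness of the set of preservers reduce the problem to the operators obtained by freezing the coefficients of $A$ at a point.
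To these the main theorem of \cite{didio24} is applied.
That theorem in turn constructs an infinitely divisible representing measure by repeated compactness arguments and then invokes the L\'evy--Khinchin formula.
The recent review \cite[Sect.\ 6]{didio26} describes the same route, and we know of no other.

We replace this chain by two short steps, both proved in full.
\begin{enumerate}[1.]
\item $A$ is a generator exactly if $(Af)(y)\geq 0$ at every zero $y$ of every non-negative polynomial $f$.
This follows by adding a small multiple of $1+\|x\|^{2m}$ to $e^{tA}f$ and looking at the first time a zero appears.

\item For fixed $y$ this condition says that a linear functional is positive on the span of the monomials of degree $\geq 2$.
The Riesz theorem on $\rset^n\setminus\{0\}$ gives a measure which represents the functional in degrees $\geq 3$.
This is the L\'evy measure, and what it misses in degree $2$ is the diffusion matrix.
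\end{enumerate}

The ideas behind both steps are classical.
Obtaining a L\'evy form from a maximum principle goes back to Courr\`ege \cite{courrege65}, who worked on $C_c^\infty(\rset^n)$.
The work closest to ours is by Cuchiero, Larsson, and Svaluto-Ferro \cite[Thm.\ 2.3 and 2.8]{CLS18}.
For polynomials on a \emph{compact} set and $A1=0$ they show that the positive maximum principle is equivalent to well-posedness of the martingale problem and that it implies a L\'evy form.
Step 1 is the barrier argument from the theory of parabolic equations \cite[Ch.\ 3]{PW67}, with a weight familiar from moment bounds for polynomial processes, cf.\ \cite{FL20}.
Its analogue for matrices is the cross-positivity criterion of Schneider and Vidyasagar \cite{SV70}.
Step 2 is Choquet's argument for adapted spaces, see \cite[Ch.\ 1]{schm17}, run on a space which fails to be adapted in its lowest degree.
Our contribution is the observation that these two devices handle the non-compactness of $\rset^n$ and together prove the whole theorem.

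Section~\ref{sec:prelim} fixes the notation and states the two results we take for granted.
Section~\ref{sec:measure} contains the lemma for Step 2.
For completeness we deduce the solution of (I) from it as well.
Step 1 and the proof of the generator theorem are in Section~\ref{sec:gen}.
Section~\ref{sec:summary} closes with an open problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators and their Functionals}

Throughout, $\|\cdot\|$ is the Euclidean norm and measures are positive Borel measures.

\begin{dfn}
For $T$ as in (\ref{eq:T}) and $y\in\rset^n$ let
\[L_{T,y}:\rset[x]\to\rset,\qquad L_{T,y}(f):=\sum_{\alpha\in\nset_0^n} q_\alpha(y)\cdot(\partial^\alpha f)(0).\]
\end{dfn}

Directly from the definition we get
\begin{equation}\label{eq:L}
L_{T,y}(x^\alpha)=\alpha!\cdot q_\alpha(y)\qquad\text{and}\qquad (Tf)(y)=L_{T,y}\big(f(\,\cdot\,+y)\big).
\end{equation}
The shift $f\mapsto f(\,\cdot\,+y)$ maps $\pos(K)$ onto $\pos(K-y)$.

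\begin{dfn}
As in \cite{dDS}, $\fd$ denotes the set of all operators
\begin{equation}\label{eq:A}
A=\sum_{\alpha\in\nset_0^n}\frac{a_\alpha}{\alpha!}\cdot\partial^\alpha\qquad\text{with}\qquad a_\alpha\in\rset[x]_{\leq|\alpha|}.
\end{equation}
\end{dfn}

Such an $A$ is \emph{degree preserving}, i.e., it maps each of the finite dimensional spaces $\rset[x]_{\leq d}$ into itself.
On these spaces $e^{tA}$ is a matrix exponential.
Hence $\deg e^{tA}f\leq\deg f$, the coefficients of $e^{tA}f$ are smooth in $t$, and $\partial_t e^{tA}f=Ae^{tA}f$.

\subsection{Two Classical Theorems}

Let $X\subseteq\rset^n$ be locally compact.
We write $C_c(X)$ for the continuous real functions on $X$ with compact support.
We write $C_0(X)$ for the continuous real functions $h$ on $X$ such that $\{|h|\geq\varepsilon\}$ is compact for each $\varepsilon>0$.
We use the following two facts, see e.g.\ \cite[Thm.\ 5.6 and 7.2]{folland99}.
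\begin{description}
\item[Hahn--Banach.] Let $N$ be a sublinear functional on a real vector space $F$. A linear functional $L\leq N$ on a subspace has a linear extension to $F$ with $L\leq N$.

\item[Riesz.] A linear functional on $C_c(X)$ which is non-negative on non-negative functions is the integral with respect to a measure on $X$ which is finite on compact sets.
\end{description}
Since $X$ is $\sigma$-compact, this measure is $\sigma$-finite.

\section{Positive Functionals and $K$-Positivity Preservers}\label{sec:measure}

\begin{lem}\label{lem:measure}
Let $X\subseteq\rset^n$ be locally compact and let $E\subseteq\rset[x]$ be a linear subspace such that each $f\in E$ satisfies $|f|<g$ on $X$ for some $g\in E$.
Let $L:E\to\rset$ be linear with $L(f)\geq 0$ whenever $f\geq 0$ on $X$.
Then there is a $\sigma$-finite measure $\nu$ on $X$ such that every $f\in E$ is integrable and
\begin{enumerate}[(i)]
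\item $\int f~\diff\nu\leq L(f)$ if $f\geq 0$ on $X$,
\item $\int f~\diff\nu=L(f)$ if $f/g\in C_0(X)$ for some $g\in E$ with $g>0$ on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By positivity $L(f)$ depends only on $f|_X$, so we regard $E$ as a subspace of
\[F:=\{h\in C(X) \,|\, |h|\leq g\ \text{for some}\ g\in E\}.\]
Since $E$ contains a strictly positive function, $C_c(X)\subseteq F$.
The functional $N(h):=\inf\{L(g) \,|\, g\in E,\ g\geq h\}$ is finite and sublinear on $F$ and equals $L$ on $E$.
Extend $L$ to $F$ with $L\leq N$ by Hahn--Banach.
The extension is positive, because $h\geq 0$ gives $L(-h)\leq N(-h)\leq 0$.
By Riesz it is given on $C_c(X)$ by a measure $\nu$.
Choose $\varphi_k\in C_c(X)$ with $0\leq\varphi_1\leq\varphi_2\leq\dots\leq 1$ such that on each compact subset of $X$ we have $\varphi_k=1$ for large $k$.

(i): We have $\int\varphi_k f~\diff\nu=L(\varphi_k f)\leq L(f)$, and monotone convergence applies.
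In particular, the majorants $g$ are integrable, and hence so is every $f\in E$.

(ii): Let $\varepsilon>0$.
The set $\{|f|\geq\varepsilon g\}$ is compact, so $|f-\varphi_k f|\leq\varepsilon g$ for large $k$.
Therefore
\[\Big|L(f)-\int\varphi_k f~\diff\nu\Big|\leq\varepsilon\cdot L(g).\]
Let $k\to\infty$, using dominated convergence, and then let $\varepsilon\to 0$.
\end{proof}

For $X$ closed and $E=\rset[x]$ the lemma is Haviland's theorem, so it solves (I).
The argument below is in substance that of \cite{dDS} and is not needed later.

\begin{thm}[{\cite[Thm.\ 4.5]{dDS}}]\label{thm:pres}
For $K\subseteq\rset^n$ closed and $T$ as in (\ref{eq:T}) the following are equivalent:
\begin{enumerate}[(i)]
\item $T\pos(K)\subseteq\pos(K)$.
\item For each $y\in K$ some measure $\mu_y$ on $K-y$ has the moments $\alpha!\cdot q_\alpha(y)$, $\alpha\in\nset_0^n$.
\end{enumerate}
Any such $\mu_y$ satisfies $(Tf)(y)=\int f(x+y)~\diff\mu_y(x)$ for all $f\in\rset[x]$.
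\end{thm}
\begin{proof}
The last formula follows from (\ref{eq:L}), and it shows (ii) $\Rightarrow$ (i).
If (i) holds and $y\in K$, then $L_{T,y}\geq 0$ on $\pos(K-y)$ by (\ref{eq:L}).
Apply Lemma~\ref{lem:measure} (ii) with $X=K-y$, $E=\rset[x]$, and $g=(1+f^2)(1+\|x\|^2)$.
\end{proof}

\section{Generators of Positivity Preserving Semi-Groups}\label{sec:gen}

The semi-group enters only through the following minimum principle.

\begin{prop}\label{prop:min}
For $K\subseteq\rset^n$ closed and $A\in\fd$ the following are equivalent:
\begin{enumerate}[(i)]
\item $e^{tA}\pos(K)\subseteq\pos(K)$ for all $t\geq 0$.
\item $(Af)(y)\geq 0$ whenever $f\in\pos(K)$, $y\in K$, and $f(y)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) $\Rightarrow$ (ii):
The function $t\mapsto(e^{tA}f)(y)$ is non-negative for $t\geq 0$ and vanishes at $t=0$.
Its derivative there is $(Af)(y)$.

(ii) $\Rightarrow$ (i):
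Let $f\in\pos(K)$.
Take $m\in\nset$ with $2m>\deg f$ and put $w:=1+\|x\|^{2m}$.
Since $\deg Aw\leq 2m$, there is a $\lambda>0$ with $Aw<\lambda w$ on $\rset^n$.
For $\varepsilon>0$ the polynomials $u_t:=e^{tA}f+\varepsilon e^{\lambda t}w$ therefore satisfy
\begin{equation}\label{eq:strict}
\partial_t u_t-Au_t=\varepsilon e^{\lambda t}(\lambda w-Aw)>0\quad\text{on}\ \rset^n.
\end{equation}
Let $\tau>0$.
For $t\in[0,\tau]$ the polynomials $e^{tA}f$ have bounded coefficients and degree less than $2m$.
Hence the closed set
\[Z:=\{(t,y)\in[0,\tau]\times K \,|\, u_t(y)\leq 0\}\]
is bounded.
Suppose $Z\neq\emptyset$ and take $(t,y)\in Z$ with minimal $t$.
Then $t>0$, since $u_0>0$ on $K$, and we have $u_s>0$ on $K$ for $0\leq s<t$.
Letting $s\nearrow t$ gives
\[u_t\in\pos(K),\qquad u_t(y)=0,\qquad\text{and}\qquad\partial_t u_t(y)\leq 0.\]
By (ii) we have $(Au_t)(y)\geq 0$, which contradicts (\ref{eq:strict}).
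So $Z=\emptyset$ and $u_\tau>0$ on $K$.
Now $\varepsilon\to 0$ shows $e^{\tau A}f\in\pos(K)$.
\end{proof}

Together with Lemma~\ref{lem:measure} this gives the theorem of di Dio and Schm\"udgen.

\begin{thm}[{\cite[Thm.\ 5.12]{dDS}}]\label{thm:main}
For $A\in\fd$ as in (\ref{eq:A}) the following are equivalent:
\begin{enumerate}[(i)]
\item $e^{tA}\pos(\rset^n)\subseteq\pos(\rset^n)$ for all $t\geq 0$.

\item Each $y\in\rset^n$ admits a real symmetric matrix $\Sigma(y)=(\sigma_{i,j}(y))_{i,j=1}^n\succeq 0$, a vector $b(y)\in\rset^n$, and a measure $\nu_y$ on $\rset^n$ for which all $x^\alpha$ with $|\alpha|\geq 2$ are integrable and
\begin{align}
a_{e_i}(y)&=b_i(y)+\int_{\|x\|\geq 1}x_i~\diff\nu_y(x) &&(1\leq i\leq n),\label{eq:one}\\
a_{e_i+e_j}(y)&=\sigma_{i,j}(y)+\int x_ix_j~\diff\nu_y(x) &&(1\leq i,j\leq n),\label{eq:two}\\
a_\alpha(y)&=\int x^\alpha~\diff\nu_y(x) &&(|\alpha|\geq 3).\label{eq:three}
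\end{align}
\end{enumerate}
In (ii) the constant $a_0\in\rset$ is unrestricted, the integral in (\ref{eq:one}) converges absolutely, and $\nu_y$ can be taken $\sigma$-finite with $\nu_y(\{0\})=0$.
\end{thm}
\begin{proof}
The integral in (\ref{eq:one}) converges since $|x_i|\leq\|x\|^2$ for $\|x\|\geq 1$.
Let $E$ be the span of all $x^\alpha$ with $|\alpha|\geq 2$.
A non-negative polynomial which vanishes at $0$ has zero gradient there, so it lies in $E$.
By Proposition~\ref{prop:min} and (\ref{eq:L}), statement (i) is therefore equivalent to
\begin{equation}\label{eq:cond}
L_{A,y}\geq 0\ \text{on}\ E\cap\pos(\rset^n)\quad\text{for all}\ y\in\rset^n.
\end{equation}
Recall that $L_{A,y}(x^\alpha)=a_\alpha(y)$.

(ii) $\Rightarrow$ (\ref{eq:cond}):
Let $f\in E\cap\pos(\rset^n)$.
Its Hessian $H$ at the minimum $0$ is positive semi-definite, so (\ref{eq:two}) and (\ref{eq:three}) give
\[L_{A,y}(f)=\tfrac12\,\tr\big(\Sigma(y)H\big)+\int f~\diff\nu_y\geq 0.\]

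(\ref{eq:cond}) $\Rightarrow$ (ii):
Put $X:=\rset^n\setminus\{0\}$.
The polynomials $g_m:=\|x\|^2+\|x\|^{2m}\in E$, $m\in\nset$, are strictly positive on $X$, and $|x^\alpha|\leq g_m$ for $2\leq|\alpha|\leq 2m$.
Moreover, a polynomial which is non-negative on $X$ lies in $\pos(\rset^n)$.
So Lemma~\ref{lem:measure} applies to $L_{A,y}|_E$ and gives a $\sigma$-finite measure $\nu_y$ on $X$, which we extend by $\nu_y(\{0\}):=0$.

For $3\leq|\alpha|<2m$ the quotient $x^\alpha/g_m$ tends to $0$ both for $x\to 0$ and for $\|x\|\to\infty$, i.e., it lies in $C_0(X)$.
Hence Lemma~\ref{lem:measure} (ii) gives (\ref{eq:three}).
Now \emph{define} $b(y)$ and the symmetric matrix $\Sigma(y)$ by (\ref{eq:one}) and (\ref{eq:two}).
For $\xi\in\rset^n$, Lemma~\ref{lem:measure} (i) gives
\[\xi^T\Sigma(y)\,\xi=L_{A,y}\big((\xi\cdot x)^2\big)-\int(\xi\cdot x)^2~\diff\nu_y(x)\geq 0.\qedhere\]
\end{proof}

\begin{rem}
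The constant coefficient theorem \cite[Main Thm.\ 4.11]{didio24}, on which the proof in \cite{dDS} rests, is obtained here as a special case.
\exmsymbol
\end{rem}

Freezing the coefficients does not detect all generators on $[0,\infty)$, see \cite[Rem.\ 5.13]{dDS}.
The proof above carries over to this case.
For the compact interval compare \cite[Lem.\ 4.1]{CLS18}.

\begin{cor}\label{cor:half}
Let $n=1$ and let $A\in\fd$ be as in (\ref{eq:A}).
Put $r=1$ if $y=0$ and $r=2$ if $y>0$.
The following are equivalent:
\begin{enumerate}[(i)]
\item $e^{tA}\pos([0,\infty))\subseteq\pos([0,\infty))$ for all $t\geq 0$.
\item Each $y\geq 0$ admits a measure $\nu_y$ on $[-y,\infty)\setminus\{0\}$ for which all $x^k$ with $k\geq r$ are integrable and
\[a_r(y)\geq\int x^r~\diff\nu_y(x),\qquad a_k(y)=\int x^k~\diff\nu_y(x)\quad(k>r).\]
\end{enumerate}
\end{cor}
\begin{proof}
For $y\geq 0$ let $X:=[-y,\infty)\setminus\{0\}$ and $E:=x^r\cdot\rset[x]$.
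The $f\in\pos([-y,\infty))$ with $f(0)=0$ are exactly the $f\in E$ with $f\geq 0$ on $X$, and they have the form $f=x^rh$ with $h(0)\geq 0$.
By Proposition~\ref{prop:min} and (\ref{eq:L}), statement (i) says that $L_{A,y}(f)\geq 0$ for all these $y$ and $f$.

(ii) $\Rightarrow$ (i):
We have $L_{A,y}(f)=h(0)\cdot\big(a_r(y)-\int x^r~\diff\nu_y\big)+\int f~\diff\nu_y\geq 0$.

(i) $\Rightarrow$ (ii):
Apply Lemma~\ref{lem:measure} with the multiples of $g_m:=x^r(1+x^{2m})$ as majorants.
Part (i) covers $x^r$, and part (ii) covers $x^k$ because $x^k/g_m\in C_0(X)$ for $r<k<r+2m$.
\end{proof}

\begin{exm}
With $\nu_y=0$ we see that
\[a_0+(b_0+b_1x)\cdot\partial_x+(c_1x+c_2x^2)\cdot\partial_x^2\]
generates a $[0,\infty)$-positivity preserving semi-group for all $a_0,b_1\in\rset$ and $b_0,c_1,c_2\geq 0$.
This includes the operator $-x\partial_x$ of \cite[Rem.\ 5.13]{dDS}.
\exmsymbol
\end{exm}

\section{Summary}\label{sec:summary}

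Theorem~\ref{thm:main} rests on two elementary facts.
Proposition~\ref{prop:min} turns the positivity of the semi-group into the positivity of one linear functional at each point.
Lemma~\ref{lem:measure} turns that functional into a L\'evy triplet.

In \cite[Open Problem 7.2]{dDS} di Dio and Schm\"udgen ask for the generators on closed sets $K\subsetneq\rset^n$.
For degree preserving $A$, Proposition~\ref{prop:min} gives a pointwise criterion for every $K$.
We have translated it into a description of the coefficients only for $\rset^n$ and $[0,\infty)$.

The semi-group $(e^{tA})_{t\geq 0}$ exists as soon as every polynomial lies in a finite dimensional $A$-invariant subspace.
In this generality no explicit description of the generators is known \cite[Thm.\ 5.2 and Sect.\ 6]{didio26}.
Our choice of the barrier $w$ used that $A$ preserves the degree, which leaves the following question.

\begin{open}
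Does Proposition~\ref{prop:min} hold for $K=\rset^n$ if we only assume that $\rset[x]$ is a union of finite dimensional $A$-invariant subspaces?
\end{open}

\end{document}
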